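\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\allones}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{xmpl}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A direct proof of the Bamberg--Lansdown theorem on\\
vanishing Krein parameters and Delsarte designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note we give a direct proof of a theorem of Bamberg and Lansdown:
when certain Krein parameters of an association scheme vanish, a Delsarte
design either contains exactly half of the vertices or is orthogonal to a
further eigenspace. The proof examines a single matrix and uses only the
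definition of the Krein parameters, where the original relies on a theorem of
Cameron, Goethals and Seidel. We then
(i) obtain from the same matrix an inequality that holds whether or not the
Krein parameters vanish, and
(ii) recover, without computer algebra, the nonexistence of nontrivial
$m$-ovoids in generalised octagons of order $(s,s^2)$, $s>1$.
\end{abstract}

\section{Introduction}

In several finite geometries, a nontrivial set of points meeting all lines
equally often is forced to contain half of the points. Bamberg and Lansdown
\cite{BL} traced this behaviour to the vanishing of Krein parameters, by way of
a general theorem on subsets of association schemes (Theorem~\ref{thm:main}
below). Our purpose is to prove their theorem straight from the definitions.
The notation is standard, and is recalled in Section~\ref{section:background}.

The argument in \cite{BL} rests on the following result of Cameron, Goethals and
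Seidel, for which a short proof is credited there to Martin \cite{Martin}. We
state it for comparison only, and make no use of it.

\begin{theorem}[{\cite[Proposition 5.1]{CGS}}]\label{thm:CGS}
In a symmetric association scheme with $q_{ij}^h=0$, the entrywise product of a
vector of $V_i$ and a vector of $V_j$ is orthogonal to $V_h$.
\end{theorem}

Bamberg and Lansdown split a characteristic vector into its eigenspace
components, expand its entrywise square, and apply Theorem~\ref{thm:CGS} to each
pair of components. They arrive at the following dichotomy.

\begin{theorem}[{\cite[Theorem 1.3]{BL}}]\label{thm:main}
Let $(\Omega,\mathcal{R})$ be a $d$-class association scheme, let
$S\subseteq\{1,\ldots,d\}$, and suppose that $h\in S$ satisfies $q_{ij}^h=0$ for
all $i,j\in S$. If $\theta\subseteq\Omega$ and
$\chi_\theta\in V_0\oplus\bigoplus_{\ell\in S}V_\ell$, then
\[
\chi_\theta\in V_0\oplus\bigoplus_{\ell\in S\setminus\{h\}}V_\ell
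\qquad\text{or}\qquad |\theta|=\tfrac12|\Omega|.
\]
\end{theorem}

Our proof is given in Section~\ref{section:proof}. It consists of writing down
one matrix $M$. The hypothesis on the Krein parameters says that the
\emph{diagonal} of $M$ is zero, and the conclusion says that the \emph{sum of the
entries of $M$ over $\theta\times\theta$} is zero. One trace identity leads from
the first statement to the second. There is no auxiliary theorem on products of
eigenvectors, no expansion into components and no division into cases.

Two ingredients are borrowed. Showing that a matrix vanishes by computing the sum
of the squares of its entries is the classical way to exploit a vanishing Krein
parameter. It underlies Theorem~\ref{thm:CGS}, and also the criteria in
\cite[Theorem 2.3.2]{BCN} and \cite[Lemma 3.2]{Terwilliger}. The idea of
obtaining the factor $1-2|\theta|/|\Omega|$ from the fact that a $\{0,1\}$-vector
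is its own square belongs to \cite{BL}. What we add is the choice of $M$, which
merges these two stages into one calculation. The proof in \cite{BL} is already
brief once Theorem~\ref{thm:CGS} is granted; the gain is a proof no longer than
that deduction, in which nothing has to be granted.

In Delsarte's terminology, $\theta$ is a \emph{$T$-design} if $E_i\chi_\theta=0$
for all $i\in T$. With $T=\{1,\ldots,d\}\setminus S$, the first alternative of
Theorem~\ref{thm:main} thus makes $\theta$ a $(T\cup\{h\})$-design. When
$\chi_\theta\in V_0\oplus V_h$ with $h\neq0$, the set $\theta$ is an
\emph{intriguing set of type $h$}; it is \emph{nontrivial} if it is neither empty
nor all of $\Omega$. Taking $S=\{h\}$ gives the form of the theorem that Xu, Feng
and Yu \cite{XFY} recently applied to Steiner systems in polar spaces.

\begin{corollary}[{\cite[Corollary 1.5]{BL}}]\label{cor:intriguing}
Every nontrivial intriguing set of type $h$ in a scheme with $q_{hh}^h=0$ has size
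$\frac12|\Omega|$.
\end{corollary}

The last two sections are not needed for the proof.
Section~\ref{section:inequality} shows what $M$ yields when the Krein parameters
do not vanish, and Section~\ref{section:octagons} shortens the principal
geometric application of \cite{BL}.

\section{Some background and notational conventions}\label{section:background}

Association schemes are taken to be symmetric, although
Remark~\ref{rem:commutative} covers all commutative schemes. Put $n=|\Omega|$.
The space $\mathbb{R}^\Omega$ of column vectors is the orthogonal direct sum of the
common eigenspaces $V_0,\ldots,V_d$ of the scheme, where $V_0$ is spanned by the
all-ones vector $\allones$. We write $E_i$ for the orthogonal projection onto
$V_i$, and $m_i$ for its rank. With $\circ$ denoting the entrywise product, the
\emph{Krein parameters} are defined by
\[
E_i\circ E_j=\frac1n\sum_{h=0}^d q_{ij}^hE_h .
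\]
In other words, $E_i\circ E_j$ acts on $V_h$ as the scalar $q_{ij}^h/n$.

For $\theta\subseteq\Omega$, we abbreviate the characteristic vector $\chi_\theta$
to $\chi$ and put $\lambda=|\theta|/n$, so that $E_0\chi=\lambda\allones$. Finally,
$\diag(w)$ is the diagonal matrix with the vector $w$ on its diagonal.

\section{Proof of the main result}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F=\sum_{i\in S}E_i$, $w=E_h\chi$ and $D=\diag(w)$, and consider the real
symmetric matrix
\[
M=FDF .
\]
Since $M_{xx}=\sum_y F_{xy}^2w_y$, the diagonal of $M$ is the vector
\begin{equation}\label{eq:diagonal}
(F\circ F)w=\frac1n\sum_{i,j\in S}q_{ij}^h\,w ,
\end{equation}
which is zero by hypothesis. Thus $\tr(MD)=0$. As $F^2=F$,
\begin{equation}\label{eq:trace}
\sum_{x,y}M_{xy}^2=\tr(M^2)=\tr(FDFD)=\tr(MD),
\end{equation}
and so $M=0$. On the other hand, $F\chi=\chi-\lambda\allones$, and
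$(\chi_x-\lambda)^2=(1-2\lambda)\chi_x+\lambda^2$ because $\chi_x\in\{0,1\}$. Using
$w^\top\allones=0$ and $w^\top\chi=\|w\|^2$, we obtain
\begin{equation}\label{eq:block}
\chi^\top M\chi=\sum_x w_x(\chi_x-\lambda)^2=(1-2\lambda)\|w\|^2 .
\end{equation}
Hence $E_h\chi=0$ or $\lambda=\frac12$.
\end{proof}

\begin{remark}\label{rem:commutative}
For a commutative scheme that is not symmetric, the $E_i$ are Hermitian
projections of $\mathbb{C}^\Omega$, and we take $M=F^\top\diag(\overline{w})F$.
From $FF^*=F$ we get
\[
\sum_{y,z}|M_{yz}|^2
=\sum_{x,x'}\overline{w_x}\,w_{x'}\Big(\sum_yF_{xy}\overline{F_{x'y}}\Big)^2
=w^*(F\circ F)w=0,
\]
and \eqref{eq:block} holds with $\overline{w_x}$ in place of $w_x$. The conclusion
is therefore the same.
\end{remark}

\section{Krein parameters that do not vanish}\label{section:inequality}

The identities \eqref{eq:diagonal}, \eqref{eq:trace} and \eqref{eq:block} do not
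depend on any Krein parameter being zero. Combining them by the Cauchy--Schwarz
inequality gives a quantitative form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:inequality}
Let $h\in S\subseteq\{1,\ldots,d\}$ and $f=\sum_{i\in S}m_i$. If
$\chi\in V_0\oplus\bigoplus_{\ell\in S}V_\ell$ and $E_h\chi\neq0$, then
\[
(1-2\lambda)^2\,\|E_h\chi\|^2\le
\Big(1-\frac1f\Big)\,n\lambda^2(1-\lambda)^2\sum_{i,j\in S}q_{ij}^h .
\]
\end{theorem}

\begin{proof}
Keep $F$, $w$ and $M$ as above, and let $\kappa=\sum_{i,j\in S}q_{ij}^h$. By
\eqref{eq:diagonal} and \eqref{eq:trace},
\[
\tr(M)=\frac{\kappa}{n}\,w^\top\allones=0,\qquad
\tr(M^2)=\frac{\kappa}{n}\,\|w\|^2 .
\]
Put $u=F\chi$, so that $\|u\|^2=n\lambda(1-\lambda)$, and let
$N=uu^\top-\frac{1}{f}\|u\|^2F$. Since $MF=FM=M$, $Fu=u$ and $\tr(F)=f$, we have
\[
\tr(MN)=\chi^\top M\chi=(1-2\lambda)\|w\|^2,\qquad
\tr(N^2)=\Big(1-\frac1f\Big)\|u\|^4 .
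\]
Substitute these values into $\tr(MN)^2\le\tr(M^2)\tr(N^2)$ and divide by
$\|w\|^2$.
\end{proof}

For an intriguing set of type $h$ we have $\|E_h\chi\|^2=n\lambda(1-\lambda)$, and
so Corollary~\ref{cor:intriguing} sharpens as follows.

\begin{corollary}\label{cor:bound}
A nontrivial intriguing set of type $h$ satisfies
\[
\Big(1-\frac1{m_h}\Big)\,q_{hh}^h\ge\frac{(1-2\lambda)^2}{\lambda(1-\lambda)} .
\]
\end{corollary}

One instance of this bound is well known.

\begin{xmpl}
Consider the two-class scheme on the blocks of a quasisymmetric $2$-design with
$v$ points and block size $k$. The rows of the point--block incidence matrix span
$V_0\oplus V_1$, where $m_1=v-1$ (see \cite[Section 1]{Brouwer}). The blocks on a
point therefore form an intriguing set of type $1$ with $\lambda=k/v$, and
Corollary~\ref{cor:bound} reads
\[
q_{11}^1\ge\frac{(v-1)(v-2k)^2}{(v-2)\,k\,(v-k)} .
\]
This is Hobart's inequality \cite{Hobart}, in the form given by Brouwer
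\cite{Brouwer}. He showed it to be equivalent to an inequality of Neumaier, which
is also proved by a sum of squares.
\end{xmpl}

\section{Generalised octagons}\label{section:octagons}

An \emph{$m$-ovoid} of a generalised octagon is a set of points having exactly $m$
points on each line. The proof in \cite{BL} of the next theorem uses computer
algebra to find the whole matrix of dual eigenvalues. One column is enough, and it
can be found by hand. The sum that appears is the familiar one behind Higman's
inequality $t\le s^2$ (cf.\ \cite[Section 6.5]{BCN}).

We need two standard facts. First, take a distance-regular graph of diameter $d$
with distance matrices $A_i$, valencies $k_i$ and intersection numbers
$a_i,b_i,c_i$, where $c_0=b_d=0$. Suppose that $\sigma_0=1$ and
\[
c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\tau\sigma_i\qquad(0\le i\le d).
\]
Then the $\tau$-eigenspace of $A_1$ is one of the spaces $V_h$, and we have
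$E_h=\frac{m_h}{n}\sum_i\sigma_iA_i$ and $A_iE_h=k_i\sigma_iE_h$
\cite[Section 4.1]{BCN}. Consequently
$q_{hh}^h=\frac{m_h^2}{n}\sum_ik_i\sigma_i^3$. Second, if a finite generalised
octagon has order $(s,t)$ with $s,t>1$, then $2st$ is a square \cite{FeitHigman}.

\begin{theorem}[{\cite[Theorem 8.1]{BL}}]
For $s>1$, every $m$-ovoid of a generalised octagon of order $(s,s^2)$ is empty or
consists of all the points.
\end{theorem}

\begin{proof}
Write $t=s^2$. The collinearity graph is distance-regular, with
$(c_1,c_2,c_3,c_4)=(1,1,1,t+1)$, $a_i=(s-1)c_i$ and $b_i=s(t+1-c_i)$. The recurrence
above is thus satisfied by $\sigma_i=(-1/s)^i$ and $\tau=-(t+1)$. Let $V_h$ be the
corresponding eigenspace. The valencies are $1$, $s(t+1)$, $s^2t(t+1)$,
$s^3t^2(t+1)$ and $s^4t^3$, whence
\begin{align*}
\sum_{i=0}^4k_i\sigma_i^3
&=1-\frac{t+1}{s^2}+\frac{t(t+1)}{s^4}-\frac{t^2(t+1)}{s^6}+\frac{t^3}{s^8}\\
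&=\Big(1-\frac1{s^2}\Big)\Big(1-\frac t{s^2}\Big)\Big(1+\frac{t^2}{s^4}\Big)=0 .
\end{align*}
So $q_{hh}^h=0$.

Let $\theta$ be a nontrivial $m$-ovoid. The vector $u=\chi-\frac{m}{s+1}\allones$ sums
to zero on each line. Adding over the $t+1$ lines through a point gives
$A_1u=-(t+1)u$. Hence $u\in V_h$, and $\theta$ is an intriguing set of type $h$ with
$\lambda=m/(s+1)$. By Corollary~\ref{cor:intriguing}, $s+1=2m$, so $s$ is odd. But
then $2st=2s^3$ is not a square, a contradiction.
\end{proof}

\end{document}
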